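\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathbb W}
\newcommand{\Sv}{\mathbb S}
\newcommand{\pd}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\np}{\nabla_{\|}}
\newcommand{\bd}{\mathbf d}
\newcommand{\bff}{\mathbf f}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[Compressible traveling waves by contraction]{Traveling waves for the free boundary compressible Navier-Stokes equations via the contraction mapping principle}
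\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stevenson and Tice proved that a finite depth layer of viscous compressible fluid with a free surface carries a locally unique traveling wave for every positive speed and all small applied forces and stresses, and that this wave depends continuously on the data and the speed. Their proof rests on a new Nash-Moser theorem and on a high order elliptic regularization of the linearized equations. We prove the same theorem, in the same spaces, with neither tool.

When the density is taken as an unknown, only one term loses a derivative, and it is a transport term. We invert the linearization at equilibrium with the Lax-Milgram lemma, add the transport term as a limit of difference quotients along characteristics, and conclude by Picard iteration. The argument also lowers the number of derivatives required of the forces in dimension $n$ from $10+2\lfloor n/2\rfloor$ to $2+\lfloor n/2\rfloor$.
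\end{abstract}

\maketitle

\section{Introduction}

A force or surface stress that moves at constant speed along a layer of viscous fluid should carry with it a wave of permanent form. For compressible fluids and small data this was established by Stevenson and Tice~\cite{ST}. Compressibility turns the continuity equation into a steady transport equation, which costs a derivative when the system is linearized, and \cite{ST} overcomes this loss with a Nash-Moser theorem designed for the purpose. Here we show that the Banach fixed point theorem suffices. No result of \cite{ST} is used. Beyond textbook analysis, we quote only the classical Moser and Korn inequalities on a cube, which are stated in Appendix~\ref{app:sob}.

Section~\ref{sec:eq} introduces the equations, Section~\ref{sec:prev} reviews earlier work, and Section~\ref{sec:flat} moves the problem to a fixed domain. The theorem is stated in Section~\ref{sec:main}, its proof is outlined in Section~\ref{sec:strategy}, and notation is collected in Section~\ref{sec:notation}.

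\subsection{Traveling waves and stratified equilibria}\label{sec:eq}

Let $n\ge2$ and write points of $\R^n$ as $(x,y)\in\R^{n-1}\times\R$. The fluid fills $\Omega[\eta]=\{0<y<b+\eta(x)\}$, where $b>0$. It lies between the rigid bottom $\Sigma_0=\{y=0\}$ and the free surface $\Sigma[\eta]=\{y=b+\eta(x)\}$. We put $\Omega=\Omega[0]$ and $\Sigma=\Sigma[0]\simeq\R^{n-1}$. In a frame moving with velocity $\gamma e_1$, $\gamma\in\R^+=(0,\infty)$, a traveling wave with density $\sigma$ and velocity $\gamma v$ solves
\begin{equation}\label{euler}
\begin{cases}
\nabla\cdot(\sigma(v-e_1))=0&\text{in }\Omega[\eta],\\
\gamma^2\sigma(v-e_1)\cdot\nabla v+\nabla(P(\sigma))-\gamma\nabla\cdot\Sv^\sigma v=\sigma(\mathcal G-\g e_n)+\mathcal F&\text{in }\Omega[\eta],\\
(P_{\rm ext}-P(\sigma)+\gamma\Sv^\sigma v-\varsigma\mathscr H(\eta))\mathcal N=\mathcal T\mathcal N,\quad (v-e_1)\cdot\mathcal N=0&\text{on }\Sigma[\eta],\\
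v=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}
The data $\bd=(\mathcal T,\mathcal G,\mathcal F)$ are an applied stress, a specific bulk force, and a bulk force, all defined on $\R^n$. Gravity is $\g>0$, the external pressure is $P_{\rm ext}$, and the pressure law $P\in C^\infty(\R^+)$ satisfies $P'>0$. With $\np=(\pd_1,\dots,\pd_{n-1})$ and $\br{\cdot}=(1+|\cdot|^2)^{1/2}$, we have set $\mathcal N=(-\np\eta,1)$, $\mathscr H(\eta)=\np\cdot(\br{\np\eta}^{-1}\np\eta)$, and
\[
\Sv^\sigma v=\mu(\sigma)\mathbb D^0v+\lambda(\sigma)(\nabla\cdot v)I,\qquad \mathbb D^0v=\nabla v+\nabla v^{\rm t}-\tfrac2n(\nabla\cdot v)I.
\]
The viscosities $\mu,\lambda\in C^\infty(\R^+)$ and the surface tension $\varsigma$ are assumed to obey
\begin{equation}\label{params}
\mu>0,\ \lambda\ge0,\ \varsigma>0\ \text{ if }n\ge3,\qquad \mu>0,\ \lambda>0,\ \varsigma\ge0\ \text{ if }n=2.
\end{equation}
We also assume that
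\begin{equation}\label{compat}
P_{\rm ext}\in P(\R^+)\quad\text{and}\quad\int_{P^{-1}(P_{\rm ext})}^\infty \tau^{-1}P'(\tau)\,d\tau>\g b.
\end{equation}
Then the range of the enthalpy $H(t)=-\g b+\int_{P^{-1}(P_{\rm ext})}^t\tau^{-1}P'(\tau)\,d\tau$ is an open interval containing $[-\g b,0]$. For $\bd=0$ the system has the equilibrium solution $(\sigma,v,\eta)=(\varrho,0,0)$, where $\varrho(y)=H^{-1}(-\g y)$. The function $c=H'(\varrho)$ is smooth and positive on $[0,b]$, and
\begin{equation}\label{c}
P(\varrho(b))=P_{\rm ext},\qquad P'(\varrho)=\varrho c,\qquad \varrho'=-\g/c.
\end{equation}

\subsection{Previous work}\label{sec:prev}

The theory of forced viscous traveling waves began with Leoni and Tice~\cite{LT}, who treated an incompressible layer and introduced the anisotropic Sobolev spaces that contain the free surface. Stevenson and Tice~\cite{STmulti} considered several layers. Koganemaru and Tice~\cite{KT} considered inclined layers and proved that the anisotropic spaces are algebras. Recently Choi and Tice~\cite{CT} included heat conduction, and Banihashemi and Nguyen~\cite{BN} constructed large periodic waves. All of these works concern incompressible fluids.

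The compressible problem was solved in \cite{ST}, and we know of no other proof of that result. We take from \cite{ST} the formulation, the function spaces, the basic energy identity, and the order in which the linear unknowns are estimated. We also take the observation that high powers of the free surface function are square integrable, so that a Taylor expansion controls functions of it. Like \cite{ST}, we estimate normal derivatives of the density by the device of Matsumura and Nishida~\cite{MN}.

For steady compressible flow in a fixed domain, it is classical to solve a linear problem that retains the transport term and then apply a fixed point theorem: see Valli~\cite{Valli} and Beir\~ao da Veiga~\cite{BdV}. Stationary free boundary problems in bounded geometries were studied by Pileckas and Zaj\k{a}czkowski~\cite{PZ} and by Jin and Padula~\cite{JP}. An iteration that is bounded in a high norm and contracts in a low one is standard for quasilinear hyperbolic equations, and we follow Kato~\cite{Kato1,Kato2} in this, in the use of uniformly local spaces, and in the proof of continuous dependence. Differences along characteristics come from numerical analysis, where they were used by Pironneau~\cite{Pir} and by Douglas and Russell~\cite{DR}.

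\subsection{Flattened reformulation}\label{sec:flat}

Hats denote the horizontal Fourier transform, with $\pd_j$ corresponding to $i\xi_j$. Let $\Pi$ be the projection onto the frequencies $|\xi|<2\pi$, which form the unit ball in the normalization of \cite{ST}. We extend $\eta$ to a function $\phi$ on $\Omega$ by
\[
\hat\phi(\xi,y)=\frac yb\,\hat\eta(\xi)\ \text{ if }|\xi|<2\pi,\qquad \hat\phi(\xi,y)=\frac{\sinh(|\xi|y)}{\sinh(|\xi|b)}\,\hat\eta(\xi)\ \text{ if }|\xi|\ge2\pi.
\]
Thus $\phi=\eta$ on $\Sigma$ and $\phi=0$ on $\Sigma_0$. The flattening map and the associated coefficients are
\[
\mathfrak F_\eta(x,y)=(x,y+\phi),\quad J=1+\pd_n\phi,\quad \mathcal A=(\nabla\mathfrak F_\eta)^{-\rm t},\quad M=J\mathcal A^{\rm t}=\begin{pmatrix}JI_{n-1}&0\\-\np\phi&1\end{pmatrix}.
\]
Following \cite{ST}, introduce unknowns $q$ and $u$ on $\Omega$ by writing the transported velocity $v\circ\mathfrak F_\eta$ as $M^{-1}u$ and the transported density as
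\[
\sigma=\sigma_{q,\eta}=H^{-1}(q+\g(\eta-\phi-y)).
\]
Let $\Sv^\sigma_{\mathcal A}$ be $\Sv^\sigma$ with $\nabla$ replaced by $\mathcal A\nabla$. Then \eqref{euler} becomes
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot(\sigma(u-Me_1))=0&\text{in }\Omega,\\
\gamma^2\sigma M^{-\rm t}((u-Me_1)\cdot\nabla)(M^{-1}u)+\sigma\nabla(q+\g\eta)\\
\qquad-\gamma M^{-\rm t}\nabla\cdot(\Sv^\sigma_{\mathcal A}(M^{-1}u)M^{\rm t})=JM^{-\rm t}(\sigma\,\mathcal G\circ\mathfrak F_\eta+\mathcal F\circ\mathfrak F_\eta)&\text{in }\Omega,\\
\big(P_{\rm ext}-P(\sigma)+\gamma\Sv^\sigma_{\mathcal A}(M^{-1}u)-\varsigma\mathscr H(\eta)\big)M^{\rm t}e_n=(\mathcal T\circ\mathfrak F_\eta)M^{\rm t}e_n&\text{on }\Sigma,\\
u_n+\pd_1\eta=0&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_0.
\end{cases}
\end{equation}

\subsection{Statement of main result}\label{sec:main}

Put $[h]_{-1}=\norm{|\xi|^{-1}\hat h}_{L^2(\R^{n-1})}$. The anisotropic space $\mathcal H^s$ consists of the real tempered distributions $\eta$ on $\R^{n-1}$ for which $\hat\eta$ is locally integrable and
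\[
\norm{\eta}_{\mathcal H^s}^2=\norm{\np\eta}_{H^{s-1}}^2+[\pd_1\eta]_{-1}^2<\infty.
\]
This is the space of \cite{LT,ST}, with an equivalent norm. For $s\in\N=\{0,1,\dots\}$, the solutions and the data lie in the Hilbert spaces
\begin{gather*}
\X^s=\{(q,u,\eta)\in H^{s+1}(\Omega)\times H^{s+2}(\Omega;\R^n)\times\mathcal H^{s+5/2}:\ u|_{\Sigma_0}=0,\ u_n|_\Sigma+\pd_1\eta=0\},\\
\W^s=H^{s+1}(\R^n;\R^{n\times n})\times H^s(\R^n;\R^n)\times H^s(\R^n;\R^n).
\end{gather*}

\begin{mainthm}[Proved in Section~\ref{sec:pde}]\label{thm:main}
Assume \eqref{params} and \eqref{compat}, and let $r\ge2+\lfloor n/2\rfloor$ be an integer. There are open sets $\mathscr V(\gamma)\subseteq\X^r$, for $\gamma\in\R^+$, and open subsets $\mathscr U_0\supseteq\mathscr U_1\supseteq\cdots$ of $\W^r\times\R^+$ with the following properties.
\begin{enumerate}
\item Nondegeneracy: Every $\mathscr U_s$ contains $\{0\}\times\R^+$, and every $\mathscr V(\gamma)$ contains $0$.
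\item Existence and uniqueness: If $(\bd,\gamma)\in\mathscr U_0$, then \eqref{main} has exactly one solution $(q,u,\eta)$ in $\mathscr V(\gamma)$, and this solution is classical.
\item Regularity: If $s\in\N$, $(\bd,\gamma)\in\mathscr U_s$, and $\bd\in\W^{r+s}$, then $(q,u,\eta)\in\X^{r+s}$.
\item Continuous dependence: For each $s\in\N$, the solution map $\mathscr U_s\cap(\W^{r+s}\times\R^+)\to\X^{r+s}$ is continuous for the norms of $\W^{r+s}\times\R$ and $\X^{r+s}$.
\item No vacuum: There is $C>0$ such that $C^{-1}\le\sigma_{q,\eta}\le C$ for all $(q,u,\eta)\in\bigcup_\gamma\mathscr V(\gamma)$.
\item Flattening: If $(q,u,\eta)\in\X^{r+s}\cap\bigcup_\gamma\mathscr V(\gamma)$, then $\mathfrak F_\eta:\Omega\to\Omega[\eta]$ is a smooth diffeomorphism that extends to a diffeomorphism of the closures of class $C^{r+s+2-\lfloor n/2\rfloor}$.
\end{enumerate}
\end{mainthm}

The case $r=10+2\lfloor n/2\rfloor$ is Theorem 1 of \cite{ST}. By the sixth item, the solutions can be carried back to classical solutions of \eqref{euler}. Outside its main theorem, \cite{ST} also proves that the solution map is differentiable with a loss of derivatives. We do not address that statement.

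\subsection{Summary of strategy and layout of paper}\label{sec:strategy}

\textbf{Nonlinear analysis.} In Section~\ref{sec:nonlinear} we replace $q$ by a density perturbation $\theta$. The only nonlinear term that loses a derivative is then $w\cdot\nabla\theta$. Here $w$ is linear in $(u,\eta)$, tangent to $\pd\Omega$, and one derivative smoother than $\theta$. We keep this term in the linear operator, with $w$ frozen. Because it transports $\theta\in L^2$ rather than $q+\g\eta$, which need not lie in $L^2$, the linear theory requires no product estimates in $\mathcal H^s$. The remaining terms are controlled by Moser's inequalities and one explicit formula for the mass of a fluid column.

\textbf{Linear analysis.} Section~\ref{sec:linear} treats the linearization at equilibrium. Away from the frequencies $\xi_1=0$, the equations determine $\theta$ and $\eta$ in terms of $u$. Eliminating them adds only antisymmetric terms to the viscous form, so the Lax-Milgram lemma applies. The main estimate, \eqref{key}, sees the top order derivatives of the source in the continuity equation only through an upper bound on their inner products with derivatives of $\theta$. In Section~\ref{sec:transport} we replace $w\cdot\nabla\theta$ by the bounded operator $t^{-1}(\theta-\theta\circ(\mathrm{id}-tw))$. The chain rule supplies the required upper bound uniformly in $t$, and no boundary conditions need to be added. This short step takes the place of the regularized transport theory of \cite{ST}.

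\textbf{Conclusion and appendices.} Section~\ref{sec:conclusion} carries out the Picard iteration and proves Theorem~\ref{thm:main}. Appendix~\ref{app:sob} records standard Sobolev inequalities. Appendix~\ref{app:aniso} proves what we need about $\mathcal H^s$, including a short proof of an algebra property.

\subsection{Conventions of notation}\label{sec:notation}

Throughout, $\ell=1+\lfloor n/2\rfloor$ and $\gamma$ ranges over a compact interval $I\subset\R^+$. Constants implied by $\lesssim$ depend only on $n$, the physical parameters, $I$, and the regularity indices. We write $C(\cdot)$ for a nondecreasing function with the same dependence. The norm of $\X^s$ is $\norm{\cdot}_s$, and $\norm{z,z'}=\norm z+\norm{z'}$. We set $t_+=\max\{t,0\}$, $u_\|=(u_1,\dots,u_{n-1})$, and ${}_0H^1=\{u\in H^1(\Omega;\R^n):u|_{\Sigma_0}=0\}$. Functions of $x$ are also regarded as functions on $\Omega$.

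Tile $\Omega$ by cubes $\mathsf Q$ of side $b$. The space $H^m_\ul$ consists of the locally $H^m$ functions with $\norm a_{m,\ul}=\sup_{\mathsf Q}\norm a_{H^m(\mathsf Q)}<\infty$. For $m\ge\ell$ it embeds in $C^{m-\ell}_b(\overline\Omega)$.

For $g$ on $\Omega$ put $\overline g=\int_0^bg\,dy$. Let $\hat H^s$ be the subspace of $H^s(\Omega)$ on which the norm $\norm g_{H^s}+[\overline g]_{-1}$ is finite, and let
\[
\Y^s=\hat H^{s+1}\times H^s(\Omega;\R^n)\times H^{s+1/2}(\Sigma;\R^n),\qquad Qg=b^{-1}\Pi\overline g.
\]
Since $Qg$ has bounded spectrum and $\overline{(1-Q)g}=(1-\Pi)\overline g$, we have
\begin{equation}\label{Q}
\norm{Qg}_{H^s}\lesssim\norm g_{L^2},\qquad\norm{(1-Q)g}_{\hat H^s}\lesssim\norm g_{H^s}.
\end{equation}
It follows that $\Y^{s+1}$ is dense in $\Y^s$: if $g\in\hat H^{s+1}$ and $g_j\in H^{s+2}$ tend to $g$ in $H^{s+1}$, then $Qg+(1-Q)g_j\in\hat H^{s+2}$ tend to $g$ in $\hat H^{s+1}$.

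\section{Nonlinear analysis}\label{sec:nonlinear}

This section splits \eqref{main} into a linear operator that contains the transport term and a remainder that loses no derivatives.

\subsection{Splitting of the equations}\label{sec:split}

Let $\varrho_\eta=\sigma_{0,\eta}=H^{-1}(\g(\eta-\phi-y))$, and define $\theta$ by the equivalent relations
\begin{equation}\label{theta}
\theta=\sigma_{q,\eta}-\varrho_\eta,\qquad q=H(\varrho_\eta+\theta)-H(\varrho_\eta).
\end{equation}
Until Section~\ref{sec:pde} the unknown is $z=(\theta,u,\eta)\in\X^s$, with $\sigma=\varrho_\eta+\theta$ and with $q$ given by \eqref{theta}. We write the first three equations of \eqref{main} as $\Psi_\gamma(z)=\Phi(z,\bd)$, where $\Psi_\gamma=(\Psi^1,\Psi^2,\Psi^3)$ collects the left sides and $\Phi$ the right sides. The last two equations are part of the definition of $\X^s$.

As we check below, the linearization of $\Psi_\gamma$ at $0$ is the operator $A_\gamma z=(g,f,k)$ given by
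\begin{equation}\label{A}
\begin{cases}
g=\nabla\cdot(\varrho u)-c^{-1}\pd_1p,\\
f=-\gamma^2\varrho\,\pd_1u+\varrho\nabla p-\gamma\nabla\cdot\Sv^\varrho u,\\
k=(-\varrho c\,\theta+\gamma\Sv^\varrho u-\varsigma\Delta_\|\eta)e_n|_\Sigma,
\end{cases}
\qquad\text{where }p=c\theta+\g\eta.
\end{equation}
Integrate the first line in $y$. The boundary conditions in $\X^s$ and the identity $\int_0^b\g/c=\varrho(0)-\varrho(b)$ give
\begin{equation}\label{gbar}
\overline g=\np\cdot\int_0^b(\varrho u_\|-\theta e_1)\,dy-\varrho(0)\pd_1\eta.
\end{equation}
Hence $A_\gamma$ is bounded from the Hilbert space $\X^s_1=\{z\in\X^s:\pd_1\theta\in H^{s+1}(\Omega)\}$, with its graph norm, into $\Y^s$. Note that $\X^{s+1}\subset\X^s_1$.

The transport field is $u-Me_1=w(z)-e_1$, where
\[
w(z)=u-\pd_n\phi\,e_1+\pd_1\phi\,e_n.
\]
It is linear in $z$. By the boundary conditions and Lemma~\ref{lem:aniso},
\begin{equation}\label{w}
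w(z)\cdot e_n=0\text{ on }\pd\Omega,\qquad\norm{w(z)}_{s+2,\ul}\lesssim\norm z_s\quad(s\ge\ell).
\end{equation}
For a vector field $w$ on $\Omega$ we define
\[
L_{\gamma,w}z=A_\gamma z+\big((1-Q)(w\cdot\nabla\theta),0,0\big),\qquad N_\gamma(z)=L_{\gamma,w(z)}z-\Psi_\gamma(z).
\]
The purpose of the factor $1-Q$ is to place the transport term in $\hat H^{s}$. System \eqref{main} is now equivalent to
\begin{equation}\label{fixed}
L_{\gamma,w(z)}z=N_\gamma(z)+\Phi(z,\bd).
\end{equation}
Since $\gamma$ does not occur in the first line of \eqref{A}, the bounds \eqref{Q} and \eqref{prod} give, for $s\ge\ell$,
\begin{equation}\label{Ldiff}
\norm{(L_{\gamma,w}-L_{\gamma',w'})z}_{\Y^s}\lesssim\big(|\gamma-\gamma'|+\norm{w-w'}_{s+1,\ul}\big)\norm z_{s+1}.
\end{equation}

\subsection{Two classes of nonlinearities}

The following classes let us read off estimates from the shape of a term.

\begin{defn}[Coefficients and Sobolev terms]\label{def:classes}
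Let $j\in\N$. The class $\fM_j$ consists of the maps $z\mapsto F(y,\mathsf az)$, where $F$ is smooth near $[0,b]\times\{0\}$ and $\mathsf a$ is a vector-valued linear map that is bounded from $\X^s$ to $H^{s+j}_\ul$ for all $s\ge\ell$. The class $\fL_j$ consists of the finite sums $\sum G(z)\,\mathsf bz$, where each $G$ is in $\fM_j$ and each $\mathsf b$ is linear and bounded from $\X^s$ to $H^{s+j}(\Omega)$ for all $s\ge\ell$. The linear part of such a sum is its derivative at $0$, namely $\sum G(0)\,\mathsf bz$. The sum is called quadratic if its linear part is zero.
\end{defn}

Both classes decrease as $j$ increases. The class $\fM_j$ is closed under sums, products, and composition with functions that are smooth near its values at $z=0$. Moreover,
\begin{equation}\label{rules}
\fL_j\subset\fM_j,\qquad\fM_j\cdot\fL_j\subset\fL_j,\qquad\pd_i\fL_{j+1}\subset\fL_j,
\end{equation}
the last by the product and chain rules. Lemma~\ref{lem:aniso} shows that, componentwise,
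\[
\theta,\np\eta\in\fL_1,\qquad u,\np\phi\in\fL_2,\qquad\eta,\phi,\nabla\phi\in\fM_2.
\]
Consequently $J,\mathcal A,M^{\pm1},\varrho_\eta\in\fM_2$ and $\sigma\in\fM_1$.

Only finitely many maps from these classes will occur. We fix a ball $O\subset\X^\ell$ about $0$, of radius at most $1$ and independent of $I$, with the following properties for $z\in O$. For each of these maps, $(y,\mathsf az)$ stays in a fixed compact convex subset of the domain of $F$. Also $|\nabla\phi|\le1/2$, and $\eta$ is small enough for Lemma~\ref{lem:algebra} to apply to the function $\mathfrak m$ in \eqref{mass} below.

\begin{lem}[Estimates in the two classes]\label{lem:classes}
Let $s\ge\ell$ and $z,z'\in O\cap\X^s$. If $G\in\fM_j$ and $R\in\fL_j$ is quadratic, then
\begin{gather}
\norm{G(z)}_{s+j,\ul}\lesssim1+\norm z_s,\qquad
\norm{G(z)-G(z')}_{s+j,\ul}\lesssim\norm{z-z'}_s+\norm{z,z'}_s\norm{z-z'}_\ell,\label{Gest}\\
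\norm{R(z)-R(z')}_{H^{s+j}}\lesssim\norm{z,z'}_\ell\norm{z-z'}_s+\norm{z,z'}_s\norm{z-z'}_\ell.\label{Rest}
\end{gather}
\end{lem}

\begin{proof}
The first bound is \eqref{moser}. For the second, write
\[
G(z)-G(z')=\mathsf a(z-z')\cdot\int_0^1\pd_aF\big(y,\mathsf a(z'+\tau(z-z'))\big)\,d\tau
\]
and apply \eqref{prod}, using the first bound for the integrand. A quadratic $R$ is a sum of terms $G(z)\mathsf bz$ with $G(0)=0$, and for these \eqref{Gest} gives $\norm{G(z)}_{s+j,\ul}\lesssim\norm z_s$. Now apply \eqref{prod} to
\[
G(z)\mathsf bz-G(z')\mathsf bz'=G(z)\,\mathsf b(z-z')+(G(z)-G(z'))\,\mathsf bz',
\]
using the bounds on $G$ at the indices $s$ and $\ell$.
\end{proof}

\subsection{Analysis of the remainder and the forces}

We apply this calculus to the two terms on the right of \eqref{fixed}.

\begin{prop}[The remainder loses no derivatives]\label{prop:N}
For $s\ge\ell$, the map $N_\gamma$ sends $O\cap\X^s$ into $\Y^s$, vanishes at $0$, and satisfies
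\begin{equation}\label{Nest}
\norm{N_\gamma(z)-N_{\gamma'}(z')}_{\Y^s}\lesssim\norm{z,z'}_\ell\norm{z-z'}_s+\norm{z,z'}_s\big(\norm{z-z'}_\ell+|\gamma-\gamma'|\big).
\end{equation}
\end{prop}

\begin{proof}
The map $N_\gamma$ is a polynomial in $\gamma$. It suffices to bound the differences of each of its coefficients by the right side of \eqref{Rest}.

\textbf{Step 1}: The momentum equation and the stress condition. By \eqref{theta}, $q=\theta\int_0^1H'(\varrho_\eta+\tau\theta)\,d\tau$ belongs to $\fL_1$ and has linear part $c\theta$. The rules \eqref{rules} give $M^{-1}u\in\fL_2$, then $\Sv^\sigma_{\mathcal A}(M^{-1}u)\in\fL_1$, and then $\Psi^2\in\fL_0$.

On $\Sigma$ we have $\varrho_\eta=\varrho(b)$ and $\phi=\eta$. So $P(\sigma)-P_{\rm ext}$ and $\mathscr H(\eta)$ are the traces of
\[
\theta\int_0^1P'(\varrho+\tau\theta)\,d\tau\in\fL_1\qquad\text{and}\qquad\np\cdot(\br{\np\phi}^{-1}\np\phi)\in\fL_1,
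\]
whose linear parts are $\varrho c\theta$ and $\Delta_\|\phi$. Thus $\Psi^3$ is the trace of a member of $\fL_1$. At $z=0$ we have $M=\mathcal A=I$ and $\sigma=\varrho$, so the linear parts of $\Psi^2$ and $\Psi^3$ are $f$ and $k$ in \eqref{A}. Lemma~\ref{lem:classes} and the trace theorem now bound the last two components of $N_\gamma$.

\textbf{Step 2}: The continuity equation. The field $Me_1=Je_1-\pd_1\phi\,e_n$ is divergence free and satisfies $Me_1\cdot\nabla(y+\phi)=0$. Since $H(\varrho_\eta)=\g(\eta-\phi-y)$, it follows that $\nabla\cdot(\varrho_\eta Me_1)=\g J\pd_1\eta/H'(\varrho_\eta)$. With $w=w(z)$ we therefore have
\[
\Psi^1=-\pd_1\theta+w\cdot\nabla\theta+\Xi,\qquad\Xi=\theta\,\nabla\cdot u+\nabla\cdot(\varrho_\eta u)-\frac{\g J\pd_1\eta}{H'(\varrho_\eta)}\in\fL_1.
\]
The linear part of $\Xi$ is $\Xi_1=\nabla\cdot(\varrho u)-\g c^{-1}\pd_1\eta$, which confirms the first line of \eqref{A}. The first component of $N_\gamma$ is thus $N^1=\Xi_1-\Xi-Q(w\cdot\nabla\theta)$. Here $\Xi_1-\Xi\in\fL_1$ and $w\cdot\nabla\theta\in\fL_0$ are quadratic, so \eqref{Rest} and \eqref{Q} give the desired bound in $H^{s+1}$.

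\textbf{Step 3}: The vertical integral. It remains to bound differences of $\overline{N^1}$ in $[\,\cdot\,]_{-1}$. Step 2 covers the high frequencies, and $\Pi\overline{N^1}=\Pi(\overline g-\overline{\Psi^1})$ with $\overline g$ as in \eqref{gbar}. Since $u-Me_1$ is tangent to $\pd\Omega$,
\[
\overline{\Psi^1}=\np\cdot\int_0^b(\sigma u_\|-J\theta e_1)\,dy-\pd_1\int_0^bJ\varrho_\eta\,dy.
\]
The substitution $\tau=\eta-\phi-y$ evaluates the last integral exactly:
\begin{equation}\label{mass}
\int_0^bJ\varrho_\eta\,dy=\int_{-b}^\eta H^{-1}(\g\tau)\,d\tau=\text{const}+\varrho(0)\eta+\mathfrak m(\eta),
\end{equation}
where $\mathfrak m$ is smooth near $0$ and $\mathfrak m(0)=\mathfrak m'(0)=0$. Hence
\[
\overline g-\overline{\Psi^1}=\np\cdot\int_0^b\big((\varrho-\sigma)u_\|+(J-1)\theta e_1\big)\,dy+\pd_1\mathfrak m(\eta).
\]
The integrand is a quadratic member of $\fL_0$, and $[\np\cdot h]_{-1}\le\norm h_{L^2}$, so \eqref{Rest} handles the first term. Lemma~\ref{lem:algebra} handles the second.
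\end{proof}

The forces are of lower order in $z$, as the next result shows.

\begin{prop}[Estimates on the forces]\label{prop:Phi}
For $s\ge\ell+1$, the map $\Phi:(O\cap\X^{s-1})\times\W^s\to\Y^s$ is continuous, and $\norm{\Phi(z,\bd)}_{\Y^s}\le C(\norm z_{s-1})\norm\bd_{\W^s}$. For $z,z'\in O$ and $\bd,\bd'\in\W^{\ell+1}$,
\begin{equation}\label{Phiest}
\norm{\Phi(z,\bd)-\Phi(z',\bd')}_{\Y^\ell}\lesssim\norm\bd_{\W^{\ell+1}}\norm{z-z'}_\ell+\norm{\bd-\bd'}_{\W^\ell}.
\end{equation}
\end{prop}

\begin{proof}
The first component of $\Phi$ is zero. The second is a sum of terms $G(z)\,h\circ\mathfrak F_\eta$, with $G\in\fM_1$ and $h$ a component of $\mathcal G$ or $\mathcal F$. The third is the trace of a sum of such terms, with $G\in\fM_2$ and $h$ a component of $\mathcal T$. If $z\in\X^{s-1}$, then these coefficients lie in $H^s_\ul$ and $H^{s+1}_\ul$ respectively, and $\phi\in H^{s+2}_\ul$. The first assertion follows from \eqref{Gest}, \eqref{prod}, and Lemma~\ref{lem:comp}. The same results give \eqref{Phiest}, because \eqref{ftc} implies that
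\[
\norm{h\circ\mathfrak F_\eta-h\circ\mathfrak F_{\eta'}}_{H^j}\lesssim\norm{z-z'}_\ell\norm h_{H^{j+1}}\quad\text{for }j\in\{\ell,\ell+1\}.\qedhere
\]
\end{proof}

\section{Analysis of the linearization at equilibrium}\label{sec:linear}

In this section we invert $A_\gamma$. Write $(h_1,h_2)_c=\int_\Omega c\,h_1h_2$, and let $|\cdot|_c$ be the associated norm, which is equivalent to that of $L^2(\Omega)$.

\begin{thm}[Isomorphism and one-sided estimate]\label{thm:A}
For $s\in\N$, the operator $A_\gamma:\X^s_1\to\Y^s$ is an isomorphism. If $z\in\X_1^s$ and $A_\gamma z=(g,f,k)$, then
\begin{equation}\label{key}
\norm z_s^2\lesssim\norm g_{\hat H^s}^2+\norm f_{H^s}^2+\norm k_{H^{s+1/2}}^2+\sum_{|\alpha|\le s+1}\big((\pd^\alpha g,\pd^\alpha\theta)_c\big)_+.
\end{equation}
\end{thm}

Let $\Pi_\delta$ be the projection onto the frequencies with $|\xi_1|\ge\delta$ and $|\xi|\le1/\delta$, and call a function \emph{localized} if some $\Pi_\delta$ fixes it. On the range of $\Pi_\delta$, horizontal derivatives are bounded operators and $\pd_1$ has a bounded antisymmetric inverse. The projections commute with $A_\gamma$. By dominated convergence, they tend strongly to the identity on $\X^s_1$ and on $\Y^s$ as $\delta\to0$. It will therefore be enough to work with localized functions, for which $\eta\in L^2$.

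For localized $z\in\X^0$, integration by parts shows that the last two lines of \eqref{A} are equivalent to
\begin{equation}\label{weak}
a(u,v)-\int_\Omega p\,\nabla\cdot(\varrho v)+\int_\Sigma v_n\,S\eta=\mathscr K(v)\quad\text{for all }v\in{}_0H^1,
\end{equation}
where $S=\g\varrho(b)-\varsigma\Delta_\|$ and
\[
a(u,v)=\int_\Omega\gamma\,\Sv^\varrho u:\nabla v-\gamma^2\varrho\,\pd_1u\cdot v,\qquad\mathscr K(v)=\int_\Omega f\cdot v+\int_\Sigma k\cdot v.
\]
The second term of $a$ is antisymmetric, so Lemma~\ref{lem:korn} gives $a(u,u)\gtrsim\norm u_{H^1}^2$. We write $\norm{\mathscr K}_*$ for the norm of $\mathscr K$ in the dual of ${}_0H^1$.

\subsection{Estimates}

We start at the level of the energy.

\begin{lem}[Energy estimate]\label{lem:energy}
If $z\in\X^0$ is localized and $A_\gamma z=(g,f,k)$, then
\[
\norm u_{H^1}^2+\norm\theta_{L^2}^2+\norm{\np\eta}_{H^{1/2}}^2\lesssim\norm{\mathscr K}_*^2+\Big(\int_\Omega gp\Big)_+.
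\]
\end{lem}

\begin{proof}
We use three test functions in \eqref{weak}.

\textbf{Step 1}: The velocity. Take $v=u$, and substitute $\nabla\cdot(\varrho u)=g+c^{-1}\pd_1p$ and $u_n|_\Sigma=-\pd_1\eta$. The terms containing $\pd_1$ integrate to zero, which leaves $a(u,u)=\int_\Omega gp+\mathscr K(u)$. This gives the bound on $u$.

\textbf{Step 2}: The free surface. We claim that $\norm{\np\eta}_{H^{1/2}}\lesssim\norm u_{H^1}+\norm{\mathscr K}_*$. If $n=2$, this follows from $\pd_1\eta=-u_n|_\Sigma$. If $n\ge3$, then $\varsigma>0$, and we define $v$ by
\[
\varrho\hat v=\br\xi^{-1}\hat\eta\,\big(i\xi\,\pd_y\chi,\ |\xi|^2\chi\big),\qquad\chi(\xi,y)=(y/b)^2e^{\br\xi(y-b)}.
\]
Then $v=0$ on $\Sigma_0$ and $\nabla\cdot(\varrho v)=0$. Since $\norm{\pd_y^j\chi}_{L^2(0,b)}\lesssim\br\xi^{j-1/2}$, we have $\norm v_{H^1}\lesssim\norm{\np\eta}_{H^{1/2}}$. Finally,
\[
\int_\Sigma v_n\,S\eta=\frac1{\varrho(b)}\int_{\R^{n-1}}(\g\varrho(b)+\varsigma|\xi|^2)\frac{|\xi|^2}{\br\xi}|\hat\eta|^2\,d\xi\gtrsim\norm{\np\eta}_{H^{1/2}}^2.
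\]
The claim now follows from \eqref{weak}.

\textbf{Step 3}: The density. Define $v$ by
\[
\varrho\hat v=(-i\xi/|\xi|,\,1)\,\psi,\qquad\psi(\xi,y)=\int_0^ye^{-|\xi|(y-\tau)}\hat\theta(\xi,\tau)\,d\tau.
\]
Then $v=0$ on $\Sigma_0$, and $\nabla\cdot(\varrho v)=\theta$ because $(\pd_y+|\xi|)\psi=\hat\theta$. Young's inequality in $y$ bounds $\br\xi\psi$, and hence $\pd_y\psi$, by $\hat\theta$ in $L^2(0,b)$. So $\norm v_{H^1}\lesssim\norm\theta_{L^2}$. Insert $p=c\theta+\g\eta$ in \eqref{weak} and integrate the $\eta$ term by parts to get
\[
\int_\Omega c\theta^2=a(u,v)+\g\int_\Omega\varrho\,v_\|\cdot\np\eta-\varsigma\int_\Sigma v_n\Delta_\|\eta-\mathscr K(v).
\]
Hence $\norm\theta_{L^2}\lesssim\norm u_{H^1}+\norm{\np\eta}_{H^{1/2}}+\norm{\mathscr K}_*$. Combining the three steps proves the lemma.
\end{proof}

\begin{proof}[Proof of estimate \eqref{key}]
Both sides are continuous on $\X^s_1$, so we may assume that $z$ is localized. Let $\mathcal D$ be the right side of \eqref{key}, and for $0\le j\le s+1$ put
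\[
E_j=\norm{\np\eta}_{H^{s+3/2}}^2+\sum_{|\alpha|\le s+1,\ \alpha_n\le j}\big(\norm{\pd^\alpha\theta}_{L^2}^2+\norm{\pd^\alpha u}_{H^1}^2\big).
\]

\textbf{Step 1}: Tangential derivatives. Let $|\alpha|\le s+1$ and $\alpha_n=0$. We apply Lemma~\ref{lem:energy} to $\pd^\alpha z$, whose image under $A_\gamma$ is $\pd^\alpha(g,f,k)$. If $\alpha\ne0$, one derivative can be moved onto the test function, so in all cases the functional has norm $\lesssim\norm f_{H^s}+\norm k_{H^{s+1/2}}$. By Plancherel's theorem and $|\xi|^{-1}\br\xi^{s+1}\lesssim|\xi|^{-1}+\br\xi^s$,
\[
\int_\Omega\pd^\alpha g\,\pd^\alpha p-(\pd^\alpha g,\pd^\alpha\theta)_c=\g\int_\Sigma\pd^\alpha\overline g\,\pd^\alpha\eta\lesssim\norm g_{\hat H^s}\norm{\np\eta}_{H^{s+1}}.
\]
Summing over $\alpha$ gives $E_0\lesssim\mathcal D+\sqrt{\mathcal DE_0}$, and so $E_0\lesssim\mathcal D$.

\textbf{Step 2}: Normal derivatives. Let $\mathcal R$ stand for any linear combination, with coefficients that are smooth functions of $y$, of the components of
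\[
u,\quad\nabla u,\quad\np\nabla u,\quad\theta,\quad\np\theta,\quad\np\eta,\quad f.
\]
Put $\nu=2(1-1/n)\mu(\varrho)+\lambda(\varrho)>0$. The second line of \eqref{A} and the normal derivative of the first line read
\begin{equation}\label{normal}
\pd_n^2u_\|=\mathcal R,\qquad\gamma\nu\,\pd_n^2u_n=\varrho c\,\pd_n\theta+\mathcal R,\qquad\varrho\,\pd_n^2u_n-\pd_1\pd_n\theta=\pd_ng+\mathcal R.
\end{equation}
Eliminating $\pd_n^2u_n$, as in \cite{MN}, yields
\begin{equation}\label{damped}
\Lambda\,\pd_n\theta-\pd_1\pd_n\theta=\pd_ng+\mathcal R,\qquad\Lambda=\varrho^2c/(\gamma\nu)\gtrsim1.
\end{equation}
Let $|\alpha|\le s+1$ and $\alpha_n=j\ge1$, and write $\alpha=\beta+e_n$. Then $|\beta|\le s$ and $\beta_n=j-1$, so
\[
\norm{\pd^\beta\mathcal R}_{L^2}^2+\norm{[\pd^\beta,\Lambda]\pd_n\theta}_{L^2}^2\lesssim E_{j-1}+\mathcal D.
\]
Apply $\pd^\beta$ to \eqref{damped} and pair with $\pd^\alpha\theta$ in $(\cdot,\cdot)_c$. The $\pd_1$ term drops out, and we find that $\norm{\pd^\alpha\theta}_{L^2}^2\lesssim E_{j-1}+\mathcal D$. The first two equations of \eqref{normal} then give the same bound for $\pd_n\pd^\alpha u=\pd^\beta\pd_n^2u$, while $\pd^\alpha u$ and $\np\pd^\alpha u$ are controlled by $E_{j-1}$. Thus $E_j\lesssim E_{j-1}+\mathcal D$, and by induction $E_{s+1}\lesssim\mathcal D$.

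\textbf{Step 3}: The anisotropic part of the norm. Identity \eqref{gbar} gives $[\pd_1\eta]_{-1}\lesssim\norm u_{L^2}+\norm\theta_{L^2}+[\overline g]_{-1}$. As $\norm z_s^2\lesssim E_{s+1}+[\pd_1\eta]_{-1}^2$, this proves \eqref{key}.
\end{proof}

\subsection{Existence}

We now complete the proof of Theorem~\ref{thm:A}.

\begin{proof}[Proof that $A_\gamma$ is an isomorphism]
Estimate \eqref{key} gives $\norm z_s\lesssim\norm{A_\gamma z}_{\Y^s}$, and the first line of \eqref{A} then gives the same bound for $\norm{\pd_1\theta}_{H^{s+1}}$. So $A_\gamma$ is injective with closed range, and it suffices to solve \eqref{A} for data $(g,f,k)\in\Pi_\delta\Y^s$.

Given $u\in\Pi_\delta({}_0H^1)$, set
\begin{equation}\label{elim}
\eta=-\pd_1^{-1}u_n|_\Sigma,\qquad p=c\,\pd_1^{-1}(\nabla\cdot(\varrho u)-g),\qquad\theta=(p-\g\eta)/c.
\end{equation}
Then the kinematic condition and the first line of \eqref{A} hold, and \eqref{weak} becomes
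\[
a(u,v)-\big(\pd_1^{-1}\nabla\cdot(\varrho u),\nabla\cdot(\varrho v)\big)_c-\int_\Sigma v_n\,S\pd_1^{-1}u_n=\mathscr K(v)-\big(\pd_1^{-1}g,\nabla\cdot(\varrho v)\big)_c.
\]
The left side is a bounded form on $\Pi_\delta({}_0H^1)$. It equals $a(u,u)$ when $v=u$, since the other two terms are antisymmetric. The Lax-Milgram lemma therefore provides $u$ such that \eqref{weak} holds for $v\in\Pi_\delta({}_0H^1)$. When $\Pi_\delta v=0$ every term vanishes, so \eqref{weak} holds for all $v\in{}_0H^1$.

In particular the second line of \eqref{A} holds in distributions. After we substitute \eqref{elim}, its only terms with two normal derivatives of $u$ are
\[
-\gamma\mu(\varrho)\pd_n^2u_\|\qquad\text{and}\qquad-(\gamma\nu-\varrho^2c\,\pd_1^{-1})\pd_n^2u_n.
\]
The symbol $\gamma\nu+i\varrho^2c/\xi_1$ is smooth in $y$, with derivatives bounded for $|\xi_1|\ge\delta$, and its real part is bounded below. We may thus solve for $\pd_n^2u$ in terms of $u$, $\pd_nu$, and $f,g,\pd_ng\in H^s$. Horizontal derivatives are bounded, so $u\in H^j$ implies $u\in H^{j+1}$ for $1\le j\le s+1$. Hence $u\in H^{s+2}$, and \eqref{elim} shows that $z\in\X^s_1$. Now \eqref{weak} gives $A_\gamma z=(g,f,k)$.
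\end{proof}

\section{Analysis of the steady transport perturbation}\label{sec:transport}

Our next task is to invert $L_{\gamma,w}$ for small $w$. Since $w\cdot\nabla$ is not bounded relative to $A_\gamma$, we approximate it by bounded operators that are compatible with \eqref{key}. Throughout the section $s\ge\ell$, and $w\in H^{s+1}_\ul$ is a vector field with $w_n=0$ on $\pd\Omega$.

\subsection{Differences along characteristics}

For $t>0$ define
\[
\varphi_t=\mathrm{id}-tw,\qquad D_t\theta=\frac{\theta-\theta\circ\varphi_t}t.
\]
We always take $t$ so small that $t\norm w_{s+1,\ul}\le1$ and $t|\nabla w|\le1/2$. Because $|w_n|\le\norm{\nabla w}_{L^\infty}\operatorname{dist}(\cdot,\pd\Omega)$, the map $\varphi_t$ sends $\Omega$ into itself. Lemma~\ref{lem:comp} applies to it with constants that do not depend on $w$ or $t$. So $D_t$ is bounded on $H^{s+1}(\Omega)$, and
\begin{equation}\label{Dt}
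D_t\theta=w\cdot\int_0^1(\nabla\theta)\circ\varphi_{\tau t}\,d\tau.
\end{equation}

\begin{lem}[Uniform estimates on the difference quotient]\label{lem:Dt}
Let $\theta\in H^{s+1}(\Omega)$ and
\[
K=\norm w_{\ell+1,\ul}\norm\theta_{H^{s+1}}+\mathbf 1_{s>\ell}\norm w_{s+1,\ul}\norm\theta_{H^s}.
\]
Then $\norm{D_t\theta}_{H^s}\lesssim K$, and $-(\pd^\alpha D_t\theta,\pd^\alpha\theta)_c\lesssim K\norm\theta_{H^{s+1}}$ for $|\alpha|\le s+1$, uniformly in $t$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{Dt} and \eqref{prod}. For the second, use the chain rule
\[
\pd_i(h\circ\varphi_t)=(\pd_ih)\circ\varphi_t-t\,\pd_iw\cdot(\nabla h)\circ\varphi_t
\]
once for each derivative in $\pd^\alpha$. This shows that $\pd^\alpha(\theta\circ\varphi_t)-(\pd^\alpha\theta)\circ\varphi_t$ is a sum of $|\alpha|$ terms
\[
-t\,\pd^\beta\big(\pd_iw\cdot(\nabla\pd^{\beta'}\theta)\circ\varphi_t\big),\qquad|\beta|+|\beta'|\le s.
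\]
By \eqref{prod} with $j=|\beta|$, each term has $L^2$ norm at most a constant times
\[
t\norm w_{\ell+1,\ul}\norm\theta_{H^{s+1}}+t\,\mathbf 1_{|\beta|>\ell}\norm w_{s+1,\ul}\norm\theta_{H^{\ell+1+|\beta'|}}\lesssim tK.
\]
Next, $\varphi_t$ is injective, and both $\det\nabla\varphi_t$ and $(c\circ\varphi_t)/c$ are bounded below and equal to $1+O(t\norm w_{\ell+1,\ul})$. A change of variables gives $|h\circ\varphi_t|_c\le(1+Ct\norm w_{\ell+1,\ul})|h|_c$. Altogether, $|\pd^\alpha(\theta\circ\varphi_t)|_c\le|\pd^\alpha\theta|_c+CtK$. By the Cauchy-Schwarz inequality,
\[
-t\,(\pd^\alpha D_t\theta,\pd^\alpha\theta)_c\le\big(|\pd^\alpha(\theta\circ\varphi_t)|_c-|\pd^\alpha\theta|_c\big)|\pd^\alpha\theta|_c\le CtK|\pd^\alpha\theta|_c.\qedhere
\]
\end{proof}

\subsection{Estimates and existence}

Combining the lemma with \eqref{key} gives all the linear theory we need.

\begin{thm}[Inversion with transport]\label{thm:L}
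For each $s\ge\ell+1$ there is $\kappa_s>0$ such that the following hold whenever $\gamma\in I$ and $w$ is as above with $\norm w_{\ell+1,\ul}\le\kappa_s$.
\begin{enumerate}
\item Every $z\in\X^{\ell+1}$ satisfies $\norm z_\ell\lesssim\norm{L_{\gamma,w}z}_{\Y^\ell}$.
\item For every $\bff\in\Y^s$ there is a unique $z=L_{\gamma,w}^{-1}\bff\in\X^s$ with $L_{\gamma,w}z=\bff$, and
\begin{equation}\label{Lest}
\norm z_s\le C_s\norm\bff_{\Y^s}+C(\norm w_{s+1,\ul})\norm\bff_{\Y^{s-1}},
\end{equation}
where $C_s$ does not depend on $w$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $B_tz=((1-Q)D_t\theta,0,0)$. By \eqref{Q}, this operator is bounded from $\X^j$ to $\Y^j$ for $\ell\le j\le s$.

\textbf{Step 1}: Uniform estimates. Let $\ell\le j\le s$ and $\tau\in[0,1]$, and suppose that $z\in\X^j_1$ solves $A_\gamma z+\tau B_tz=\bff$. Apply \eqref{key} at the index $j$ to $A_\gamma z=\bff-\tau B_tz$. Let $K$ be as in Lemma~\ref{lem:Dt} at the index $j$. That lemma and \eqref{Q} give
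\[
\norm{(1-Q)D_t\theta}_{\hat H^j}\lesssim K,\qquad-(\pd^\alpha(1-Q)D_t\theta,\pd^\alpha\theta)_c\lesssim K\norm z_j\quad(|\alpha|\le j+1).
\]
Therefore $\norm z_j^2\lesssim(\norm\bff_{\Y^j}+K)^2+(\norm\bff_{\Y^j}+K)\norm z_j$, that is, $\norm z_j\lesssim\norm\bff_{\Y^j}+K$. If $\kappa_s$ is small, the first term of $K$ can be absorbed, and we obtain
\begin{equation}\label{unif}
\norm z_j\lesssim\norm\bff_{\Y^j}+\mathbf 1_{j>\ell}\norm w_{j+1,\ul}\norm z_{j-1}.
\end{equation}
Induction on $j$ shows that solutions in $\X^s_1$ satisfy \eqref{Lest}, uniformly in $t$ and $\tau$.

\textbf{Step 2}: Existence. Fix $t$. By Step 1 and Theorem~\ref{thm:A},
\[
\norm z_{\X^s_1}\lesssim\norm{A_\gamma z}_{\Y^s}\le C_{t,w}\norm{(A_\gamma+\tau B_t)z}_{\Y^s}\quad\text{for all }z\in\X^s_1,\ \tau\in[0,1].
\]
As $A_\gamma$ is onto, so is $A_\gamma+B_t$, by the method of continuity \cite[Theorem 5.2]{GT}. Let $z_t$ solve $(A_\gamma+B_t)z_t=\bff$. Along a sequence $t\to0$, the $z_t$ converge weakly in $\X^s$ to some $z$ that satisfies \eqref{Lest}. From \eqref{Dt} and \eqref{ftc},
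\[
\norm{D_t\theta_t-w\cdot\nabla\theta_t}_{L^2}\lesssim t\norm w_{L^\infty}^2\norm{\theta_t}_{H^2}\to0.
\]
Hence $D_t\theta_t\rightharpoonup w\cdot\nabla\theta$ in $L^2$, and $L_{\gamma,w}z=\bff$.

\textbf{Step 3}: Uniqueness. Let $z\in\X^{\ell+1}\subset\X^\ell_1$. By \eqref{unif}, $\norm z_\ell\lesssim\norm{(A_\gamma+B_t)z}_{\Y^\ell}$. Since $\nabla\theta\in H^{\ell+1}$, identity \eqref{Dt} and Lemma~\ref{lem:comp} show that $D_t\theta\to w\cdot\nabla\theta$ in $H^{\ell+1}$. Letting $t\to0$ proves the first item, which implies the uniqueness in the second.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We first solve \eqref{fixed} for speeds in a compact interval. We then return to the unknown $q$ and let the interval grow.

\subsection{Fixed point construction}

\begin{thm}[Well-posedness in the density unknown]\label{thm:fixed}
There are $\rho,C_*>0$ and positive numbers $\varepsilon_{\ell+1}\ge\varepsilon_{\ell+2}\ge\cdots$, depending on $I$, such that the following hold.
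\begin{enumerate}
\item If $\gamma\in I$ and $\norm\bd_{\W^{\ell+1}}<\varepsilon_{\ell+1}$, then \eqref{fixed} has exactly one solution with $\norm z_{\ell+1}\le\rho$. It satisfies $\norm z_{\ell+1}\le C_*\norm\bd_{\W^{\ell+1}}$.
\item For $s\ge\ell+1$, the map $(\bd,\gamma)\mapsto z$ sends $\{\bd\in\W^s:\norm\bd_{\W^{\ell+1}}<\varepsilon_s\}\times I$ into $\X^s$, and it is continuous for the norms of $\W^s\times\R$ and $\X^s$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $\rho$ in $\X^{\ell+1}$. By weak compactness, it is complete for the metric of $\X^\ell$.

\textbf{Step 1}: Contraction. For small $\rho$ we have $\mathcal B\subset O$, and by \eqref{w} Theorem~\ref{thm:L} applies to $w(z)$ at the index $\ell+1$ for all $z\in\mathcal B$. Define
\[
\Gamma(z)=L_{\gamma,w(z)}^{-1}\big(N_\gamma(z)+\Phi(z,\bd)\big).
\]
The solutions of \eqref{fixed} in $\mathcal B$ are exactly the fixed points of $\Gamma$. By \eqref{Lest}, \eqref{Nest}, and Proposition~\ref{prop:Phi}, $\norm{\Gamma(z)}_{\ell+1}\lesssim\rho\norm z_{\ell+1}+\norm\bd_{\W^{\ell+1}}$. So for small $\rho$ and a suitable $C_*$,
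\begin{equation}\label{invariant}
\norm{\Gamma(z)}_{\ell+1}\le\tfrac12\norm z_{\ell+1}+\tfrac12C_*\norm\bd_{\W^{\ell+1}}.
\end{equation}
If $C_*\varepsilon_{\ell+1}\le\rho$, then $\Gamma(\mathcal B)\subset\mathcal B$.

Let $\Gamma'$ be the map defined by a second pair $(\bd',\gamma')$. For $z,z'\in\mathcal B$ write $L=L_{\gamma,w(z)}$ and $L'=L_{\gamma',w(z')}$. Then
\[
L\big(\Gamma(z)-\Gamma'(z')\big)=N_\gamma(z)-N_{\gamma'}(z')+\Phi(z,\bd)-\Phi(z',\bd')+(L'-L)\Gamma'(z').
\]
The first item of Theorem~\ref{thm:L}, together with \eqref{Nest}, \eqref{Phiest}, and \eqref{Ldiff}, gives
\begin{equation}\label{contract}
\norm{\Gamma(z)-\Gamma'(z')}_\ell\lesssim(\rho+\varepsilon_{\ell+1})\norm{z-z'}_\ell+\norm{\bd-\bd'}_{\W^\ell}+|\gamma-\gamma'|.
\end{equation}
For small $\rho$ and $\varepsilon_{\ell+1}$, the map $\Gamma$ is thus a contraction of $\mathcal B$. Its fixed point $z$ is the limit in $\X^\ell$ of the iterates $z^{(m)}=\Gamma^m(0)$. By \eqref{invariant}, $z$ and all the iterates have $\X^{\ell+1}$ norm at most $C_*\norm\bd_{\W^{\ell+1}}$. This proves the first item. Estimate \eqref{contract} also shows that $z$ depends continuously on $(\bd,\gamma)$ in the norm of $\X^\ell$.

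\textbf{Step 2}: Regularity. We choose $\varepsilon_s$ inductively, always so small that $\norm{w(z)}_{\ell+1,\ul}\le\min\{\kappa_s,\kappa_{s+1}\}$ whenever $\norm z_{\ell+1}\le C_*\varepsilon_s$. We claim that
\[
\sup_m\norm{z^{(m)}}_s\le C(\norm\bd_{\W^s})\quad\text{if }\bd\in\W^s\text{ and }\norm\bd_{\W^{\ell+1}}<\varepsilon_s.
\]
This is known for $s=\ell+1$. Assume it for $s-1$. Then $w(z^{(m)})$ is bounded in $H^{s+1}_\ul$ by \eqref{w}, $\Phi(z^{(m)},\bd)$ is bounded in $\Y^s$, and $N_\gamma(z^{(m)})$ is bounded in $\Y^{s-1}$. Starting from $z^{(0)}=0$, Theorem~\ref{thm:L} and \eqref{Nest} show that each iterate lies in $\X^s$ and that
\[
\norm{z^{(m+1)}}_s\le C'_s\,\varepsilon_s\norm{z^{(m)}}_s+C(\norm\bd_{\W^s}),
\]
with $C_s'$ independent of $\bd$. Taking $C_s'\varepsilon_s\le1/2$ proves the claim. By weak compactness, $z\in\X^s$ with the same bound.

\textbf{Step 3}: Continuous dependence. Let $(\bd_j,\gamma_j)\to(\bd,\gamma)$ in the set of the second item, and let $z_j$ and $z$ be the solutions. They are bounded in $\X^s$ by Step 2. By Step 1 and induction on $s$, we may assume that $z_j\to z$ in $\X^{s-1}$. Put $L_j=L_{\gamma_j,w(z_j)}$ and $\bff_j=N_{\gamma_j}(z_j)+\Phi(z_j,\bd_j)$, and define $L$ and $\bff$ likewise. Then
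\[
z_j-z=L_j^{-1}(\bff_j-\bff)+(L_j^{-1}-L^{-1})\bff.
\]
Propositions~\ref{prop:N} and~\ref{prop:Phi} give $\norm{\bff_j-\bff}_{\Y^{s-1}}\to0$ and $\norm{\bff_j-\bff}_{\Y^s}\lesssim\varepsilon_s\norm{z_j-z}_s+o(1)$. If $\varepsilon_s$ is small, then by \eqref{Lest} the first term on the right has norm at most $\frac12\norm{z_j-z}_s+o(1)$.

It remains to see that the second term tends to zero in $\X^s$. The operators $L_j^{-1}:\Y^s\to\X^s$ are uniformly bounded, so it is enough to show this with $\bff$ replaced by an element $\bff'$ of the dense subspace $\Y^{s+1}$. Now $w(z)\in H^{s+2}_\ul$, because $z\in\X^s$. Theorem~\ref{thm:L} therefore applies at the index $s+1$ and gives $z'=L^{-1}\bff'\in\X^{s+1}$. By \eqref{Ldiff} and \eqref{w},
\[
\norm{(L-L_j)z'}_{\Y^s}\lesssim\big(|\gamma_j-\gamma|+\norm{z_j-z}_{s-1}\big)\norm{z'}_{s+1}\to0.
\]
Hence $(L_j^{-1}-L^{-1})\bff'=L_j^{-1}(L-L_j)z'\to0$ in $\X^s$. We conclude that $z_j\to z$ in $\X^s$.
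\end{proof}

\subsection{PDE construction}\label{sec:pde}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two formulas in \eqref{theta} define maps $\Theta:(q,u,\eta)\mapsto(\theta,u,\eta)$ and $\Theta':(\theta,u,\eta)\mapsto(q,u,\eta)$ on $O$. They fix $0$ and are inverse to each other wherever the compositions are defined. By the fundamental theorem of calculus, the first component of each belongs to $\fL_1$. Lemma~\ref{lem:classes} shows that both are continuous from $O\cap\X^s$ to $\X^s$ for every $s\ge\ell$.

For each integer $j\ge2$, apply Theorem~\ref{thm:fixed} with $I=[1/j,j]$ to obtain $\rho(j)$, $C_*(j)$, and $\varepsilon_s(j)$. In view of the bound in its first item, we may shrink $\rho(j)$ and $\varepsilon_s(j)$, keeping $C_*(j)\varepsilon_{\ell+1}(j)\le\rho(j)$. We do this so that both are nonincreasing in $j$, and so that $\Theta'$ maps the ball $\norm z_{\ell+1}\le\rho(2)$ into $O$. Let $j(\gamma)$ be the least $j$ with $1/j<\gamma<j$, and set
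\begin{gather*}
\mathscr U_s=\bigcup_{j\ge2}\big\{\bd\in\W^r:\norm\bd_{\W^{\ell+1}}<\varepsilon_{r+s}(j)\big\}\times(1/j,j),\\
\mathscr V(\gamma)=\big\{(q,u,\eta)\in O\cap\X^r:\norm{\Theta(q,u,\eta)}_{\ell+1}<\rho(j(\gamma))\big\}.
\end{gather*}
Since $r\ge\ell+1$, these sets are open. The $\mathscr U_s$ are nonincreasing, and the first item holds.

Suppose that $(\bd,\gamma)$ lies in the $j^{\rm th}$ set of the union. Then $j\ge j(\gamma)$, so Theorem~\ref{thm:fixed} applies both with $j$ and with $j(\gamma)$, and by uniqueness it produces the same solution $z$. The second, third, and fourth items now follow from Theorem~\ref{thm:fixed} with $(q,u,\eta)=\Theta'z$. The solution is classical by the Sobolev embedding.

The fifth item holds because, on $O$, the argument of $H^{-1}$ in $\sigma_{q,\eta}$ stays in a fixed compact subset of $H(\R^+)$. For the sixth, $J\ge1/2$ on $O$, so $y\mapsto y+\phi(x,y)$ maps $[0,b]$ increasingly onto $[0,b+\eta(x)]$. The function $\phi$ is smooth in $\Omega$, since its high frequency part is harmonic. Also $\phi\in H^{r+s+3}_\ul\subset C_b^{r+s+2-\lfloor n/2\rfloor}(\overline\Omega)$. The inverse function theorem completes the proof.
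\end{proof}

\appendix

\section{Standard Sobolev space tools}\label{app:sob}

\subsection{Products and compositions}

On a cube we have $H^\ell\subset L^\infty$, and $H^\ell$ multiplies $H^j$ for $0\le j\le\ell$. We also have Moser's inequalities (see \cite{Moser} and \cite[Chapter 13, Section 3]{Taylor}):
\[
\norm{ah}_{H^j}\lesssim\norm a_{L^\infty}\norm h_{H^j}+\norm a_{H^j}\norm h_{L^\infty},\qquad\norm{F(y,a)}_{H^j}\lesssim1+\norm a_{H^j}.
\]
In the second, $(y,a)$ takes values in a fixed compact subset of the domain of the smooth function $F$. Summing squares or taking suprema over the cubes that tile $\Omega$, we get for $j\in\N$
\begin{gather}
\norm{ah}_{H^j}\lesssim\norm a_{\ell,\ul}\norm h_{H^j}+\mathbf 1_{j>\ell}\norm a_{j,\ul}\norm h_{H^\ell},\label{prod}\\
\norm{F(y,a)}_{j,\ul}\lesssim1+\norm a_{j,\ul}.\label{moser}
\end{gather}
Inequality \eqref{prod} also holds with uniformly local norms throughout.

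\begin{lem}[Changes of variables]\label{lem:comp}
Let $m\ge\ell+1$ and $0\le j\le m$. For vector fields $\psi\in H^m_\ul$ with $|\nabla\psi|\le1/2$, the map $(h,\psi)\mapsto h\circ(\mathrm{id}+\psi)$ is continuous from $H^j(\R^n)\times H^m_\ul$ to $H^j(\Omega)$, and
\[
\norm{h\circ(\mathrm{id}+\psi)}_{H^j(\Omega)}\le C(\norm\psi_{m,\ul})\norm h_{H^j(\R^n)}.
\]
For $h\in H^1$ and two such fields,
\begin{equation}\label{ftc}
h\circ(\mathrm{id}+\psi)-h\circ(\mathrm{id}+\psi')=(\psi-\psi')\cdot\int_0^1(\nabla h)\circ(\mathrm{id}+\psi'+\tau(\psi-\psi'))\,d\tau.
\end{equation}
If the maps involved send $\Omega$ into itself, then $\R^n$ may be replaced by $\Omega$.
\end{lem}

\begin{proof}
Since $\Omega$ is convex, $\varphi=\mathrm{id}+\psi$ is a bi-Lipschitz $C^1$ map with Jacobian at least $2^{-n}$. For $j=0$ the bound is a change of variables, and continuity follows by approximating $h$ by test functions. We pass from $j-1$ to $j$ by means of the identity $\pd_i(h\circ\varphi)=(\pd_ih)\circ\varphi+\pd_i\psi\cdot(\nabla h)\circ\varphi$, since $H^{m-1}_\ul$ multiplies $H^{j-1}$ by \eqref{prod}. Identity \eqref{ftc} holds for smooth $h$ and extends by density. For the last assertion, extend $h$ to $\R^n$.
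\end{proof}

\subsection{Korn's inequality}

\begin{lem}[Coercivity of the dissipation]\label{lem:korn}
Under \eqref{params}, $\norm u_{H^1}^2\lesssim\int_\Omega\Sv^\varrho u:\nabla u$ for all $u\in{}_0H^1$.
\end{lem}

\begin{proof}
Let $\mathsf Eu=\mathbb D^0u$ if $n\ge3$, and $\mathsf Eu=\nabla u+\nabla u^{\rm t}$ if $n=2$. By \eqref{params},
\[
\Sv^\varrho u:\nabla u=\tfrac12\mu(\varrho)|\mathbb D^0u|^2+\lambda(\varrho)(\nabla\cdot u)^2\gtrsim|\mathsf Eu|^2.
\]
On a cube $\mathsf Q$, Korn's inequality states that $\norm u_{H^1(\mathsf Q)}\lesssim\norm{\mathsf Eu}_{L^2(\mathsf Q)}+\norm u_{L^2(\mathsf Q)}$. See \cite[Chapter III]{DL} for $n=2$ and \cite[Theorem 1.1]{Dain} for $n\ge3$. The kernel of $\mathsf E$ consists of rigid motions if $n=2$ and of conformal Killing fields if $n\ge3$. These have the form
\[
X\mapsto a_0+a_1X+BX+2(a_2\cdot X)X-|X|^2a_2,\qquad B^{\rm t}=-B.
\]
If such a field vanishes on the bottom face of $\mathsf Q$, then each of its homogeneous parts vanishes on $\{y=0\}$, which forces $a_0$, $a_1$, $a_2$, and $B$ to be zero. By Rellich's theorem, the term $\norm u_{L^2(\mathsf Q)}$ can thus be dropped for $u$ vanishing on that face. Summing over the cubes finishes the proof.
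\end{proof}

\section{The anisotropic Sobolev spaces}\label{app:aniso}

On $\R^{n-1}$ define
\[
\omega(\xi)=\frac{|\xi_1|}{|\xi|}+|\xi|,\qquad\norm h_\omega=\norm{\hat h}_{L^1}+\norm{\omega\hat h}_{L^2}.
\]
At low frequencies the norm of $\mathcal H^s$ is equivalent to $\norm{\omega\hat\eta}_{L^2}$, and at high frequencies to that of $H^s$. The embeddings below are known from \cite{LT,ST}, and the product estimate is a variant of the algebra property of \cite{KT}. We give direct proofs.

\begin{lem}[Embeddings]\label{lem:aniso}
The spaces $\mathcal H^s$ are complete. For $s\ge\ell$ and $\eta\in\mathcal H^{s+5/2}$,
\[
\norm\eta_\omega+\norm\eta_{L^8(\R^{n-1})}+\norm\eta_{s+2,\ul}+\norm\phi_{s+3,\ul}+\norm{\np\phi}_{H^{s+2}(\Omega)}\lesssim\norm\eta_{\mathcal H^{s+5/2}}.
\]
\end{lem}

\begin{proof}
If $n=2$, then $\omega\ge1$. If $n\ge3$, then $\omega^2\ge|\xi_1|$ and $\omega\ge|\xi_2|$, so $\omega^{-8/3}\le|\xi_1\xi_2|^{-8/9}$. In both cases $1/\omega\in L^{8/3}_{\rm loc}$, and H\"older's inequality gives
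\[
\norm{\widehat{\Pi\eta}}_{L^1}\lesssim\norm{\widehat{\Pi\eta}}_{L^{8/7}}\lesssim\norm\eta_{\mathcal H^s}.
\]
This implies completeness. It also bounds $\Pi\eta$ in $L^8$, by the Hausdorff-Young inequality, and bounds each derivative of $\Pi\eta$ in $L^\infty$. Moreover, $\np\Pi\eta$ is bounded in every $H^m$. These facts settle the low frequencies. The part $(1-\Pi)\eta$ lies in $H^{s+5/2}(\R^{n-1})$, so its Fourier transform lies in $L^1\cap L^2$ and its harmonic extension lies in $H^{s+3}(\Omega)$.
\end{proof}

\begin{lem}[Products and superposition]\label{lem:algebra}
We have $\norm{h_1h_2}_\omega\lesssim\norm{h_1}_\omega\norm{h_2}_\omega$. If $\mathfrak m$ is smooth near $0$ and $\mathfrak m(0)=\mathfrak m'(0)=0$, then for $\eta,\eta'$ sufficiently small in $\mathcal H^{\ell+5/2}$,
\[
[\pd_1(\mathfrak m(\eta)-\mathfrak m(\eta'))]_{-1}\lesssim\norm{\eta,\eta'}_{\mathcal H^{\ell+5/2}}\norm{\eta-\eta'}_{\mathcal H^{\ell+5/2}}.
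\]
\end{lem}

\begin{proof}
\textbf{Step 1}: Products. The $L^1$ part of the bound is Young's inequality. For the other part, write $\xi=\zeta+\zeta'$ in the convolution $\int|\hat h_1(\zeta)||\hat h_2(\zeta')|\,d\zeta$. By symmetry we need only treat the region $|\zeta_1|\ge|\zeta_1'|$, where $|\xi_1|\le2|\zeta_1|$. If $n=2$ or $|\xi|\ge1$, then $\omega(\xi)\le2\omega(\zeta)+2\omega(\zeta')$. Otherwise we use $|\zeta|\le|\xi|+|\zeta'|$ to estimate
\[
\frac{|\xi_1|}{|\xi|}\le\frac{|\xi_1|}{|\xi||\zeta_1|}\,\omega(\zeta)\,|\zeta|\le2\omega(\zeta)+\frac{|\xi_1|}{|\xi||\zeta_1|}\,\omega(\zeta)\omega(\zeta').
\]
In all cases, then,
\[
\omega(\xi)\le3\omega(\zeta)+3\omega(\zeta')+\mathsf k(\xi,\zeta)\,\omega(\zeta)\omega(\zeta'),
\]
where $\mathsf k=|\xi_1|/(|\xi||\zeta_1|)$ if $n\ge3$, $|\xi|<1$, and $|\xi_1|\le2|\zeta_1|$, and $\mathsf k=0$ otherwise. Young's inequality handles the first two terms. For the third, observe that
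\[
\int\mathsf k(\xi,\zeta)^2\,d\xi\lesssim\frac1{\zeta_1^2}\int_{|\xi_1|\le2|\zeta_1|}\int_\R\frac{\xi_1^2}{\xi_1^2+\xi_2^2}\,d\xi_2\,d\xi_1=4\pi.
\]
With $G_i=\omega|\hat h_i|$, the Cauchy-Schwarz inequality in $\zeta$ now gives
\[
\int\Big(\int\mathsf k(\xi,\zeta)G_1(\zeta)G_2(\xi-\zeta)\,d\zeta\Big)^2d\xi\le\norm{G_2}_{L^2}^2\iint\mathsf k(\xi,\zeta)^2G_1(\zeta)^2\,d\xi\,d\zeta\lesssim\norm{G_1}_{L^2}^2\norm{G_2}_{L^2}^2.
\]

\textbf{Step 2}: Superposition. Write $\mathfrak m(\tau)=m_2\tau^2+m_3\tau^3+\mathfrak r(\tau)$, with $|\mathfrak r'(\tau)|\lesssim|\tau|^3$. Note that $[\pd_1h]_{-1}$ is at most $\norm h_\omega$ and also at most $\norm h_{L^2}$. The polynomial terms are therefore controlled by Step 1 and Lemma~\ref{lem:aniso}. For the remainder, H\"older's inequality gives
\[
\norm{\mathfrak r(\eta)-\mathfrak r(\eta')}_{L^2}\lesssim\norm{\eta,\eta'}_{L^8}^3\norm{\eta-\eta'}_{L^8},
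\]
and Lemma~\ref{lem:aniso} applies again.
\end{proof}

\end{document}
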